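\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Uniqueness of signature for simple curves by a flux argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boedihardjo, Ni and Qian that a simple curve with finite $p$-variation, $1\leq p<2$, is determined by its signature up to translation and reparametrisation. We integrate the polynomial $(1-|y-x|^{2})^{n}$ along the curve and apply the divergence theorem to the resulting vector field on a ball. Apart from Young's theorem, which is needed to define the signature, only calculus is used. The proof involves no winding numbers, cut-off functions or approximation theorems, and it is valid in every dimension.
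\end{abstract}

\maketitle

\noindent{\small\textit{Keywords}: Signature of a path; Simple curves; Young integral; Divergence theorem.}

\section{Introduction}

The iterated integrals of a path, gathered into one series, make up its signature. This series goes back to K.T. Chen \cite{Chen54} and is now a basic object of rough path theory. Among the quantities it determines are the line integrals of polynomials along the path. We shall extract the geometry of the path directly from these integrals.

We do two things in this article:

1. We show that two curves along which all polynomials have the same line integrals must keep meeting near their common end point.

2. We deduce that a simple curve is determined by its signature.

Throughout, $1\leq p<2$ and $d\geq2$ are fixed, and a \emph{curve} is a continuous map from a compact interval to $\R^{d}$ with finite $p$-variation. For a curve $\sigma$ and a polynomial $P:\R^{d}\to\R$, we write $\int_{\sigma}P\dd x$ for the Young integral $\int P(\sigma_{t})\dd\sigma_{t}\in\R^{d}$. The curves in our first result need not be simple.

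\begin{thm}\label{thm:sphere}
Let $\alpha$ and $\beta$ be curves, both running from a point $a$ to a point $z$, such that
\begin{equation}\label{eq:moments}
\int_{\alpha}P\dd x=\int_{\beta}P\dd x\qquad\text{for every polynomial }P.
\end{equation}
If $0<r<|a-z|$, then some point at distance $r$ from $z$ lies on both $\alpha$ and $\beta$.
\end{thm}

The idea is to consider the vector field
\[
y\mapsto\int_{\alpha}\left(1-|y-x|^{2}\right)^{n}\dd x
\]
for large $n$. It has a source at $a$ and a sink at $z$, and it is very small away from $\alpha$. By (\ref{eq:moments}) it is also very small away from $\beta$. The flux into the sink has to cross the sphere of radius $r$ about $z$, and it can only do so near points which belong to both curves.

\section*{Uniqueness of signature}

Chen \cite{Chen58} showed that the signature separates irreducible piecewise regular paths, modulo translation and reparametrisation. Hambly and Lyons \cite{HL} showed that it separates paths of bounded variation, modulo tree-like equivalence. For rougher paths, the case $d=2$ of the following theorem is the main result of Boedihardjo, Ni and Qian \cite[Theorem 3]{BNQ}, who applied it to SLE curves. A curve is \emph{simple} if it is injective, and $S(\gamma)_{0,1}$ denotes the signature of $\gamma$.

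\begin{thm}\label{thm:main}
Let $1\leq p<2$. Two simple curves $\gamma,\tilde{\gamma}:[0,1]\to\R^{d}$ with finite $p$-variation satisfy $S(\gamma)_{0,1}=S(\tilde{\gamma})_{0,1}$ if and only if
\[
\gamma=c+\tilde{\gamma}\circ\varphi
\]
for some $c\in\R^{d}$ and some increasing homeomorphism $\varphi$ of $[0,1]$.
\end{thm}

The theorem is known in this generality, and only its proof is new. We know of three earlier approaches.

In \cite{BNQ}, certain terms of the signature are identified with moments of the winding number. This requires Green's theorem and an $L^{q}$ estimate for the winding number. The proof ends with the injectivity of the Fourier transform and the Jordan curve theorem.

Boedihardjo, Geng, Lyons and Yang \cite{BGLY} proved uniqueness for all weakly geometric rough paths, and their Lemma 4.6 contains Theorem \ref{thm:main}. When it is stripped down to simple curves, their argument is the shortest earlier one known to us, and it is the closest to ours. It extends (\ref{eq:moments}) to smooth one-forms by approximating functions together with their derivatives by polynomials. It then uses cut-off functions adapted to the curves to build a one-form which tells them apart.

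Schachermayer, Teichmann and Tissot-Daguette \cite{STT} treat paths of bounded variation and indicate an extension to rough paths. They use the Stone--Weierstrass theorem once to map an injective loop close to a circle, and again to approximate the angular one-form.

Each of these proofs has a step which passes from polynomials to a larger class of test functions, and a step which finds a suitable test object from the shape of the curves. The proof below has neither. It uses one explicit sequence of polynomials, the same for all curves, and ends by comparing two geometric sequences. Injectivity enters the main step only through the fact that $\gamma[0,u]$ and $\gamma[u,1]$ have a single point in common.

Several ingredients are borrowed. That the signature determines the integrals of polynomial one-forms (Lemma \ref{lem:moments}) is well known, and is used in \cite{HL,LQ,BNQ,BGLY,STT}. The final passage from images to parametrisations is essentially that of \cite{BNQ}. The kernel $(1-|x|^{2})^{n}$ is Landau's \cite{Landau}. Our vector field is the current of the curve convolved with this kernel, and the formula for its divergence is the usual formula for the boundary of that current (see \cite[Section 4.1]{Federer}). No results about currents are needed.

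Section 2 collects what we need about Young's integral and the signature. Section 3 contains the proof of Theorem \ref{thm:sphere}, and section 4 that of Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Young's integral}

The $p$-variation of a function $f$ on a compact interval is
\[
\|f\|_{p}:=\sup\Big(\sum_{j}|f_{t_{j+1}}-f_{t_{j}}|^{p}\Big)^{1/p},
\]
the supremum being over finite partitions $(t_{j})$ of the interval. A polynomial is Lipschitz on bounded sets, so its composition with a curve has finite $p$-variation.

\begin{thm}[Young \cite{Young}; see also {\cite[Theorem 1.16]{LCL}}]\label{thm:young}
Let $\sigma$ be a curve, and let $f$ be a continuous real function on the same interval with $\|f\|_{p}<\infty$. As the mesh of the partition tends to zero, the sums $\sum_{j}f_{\tau_{j}}(\sigma_{t_{j+1}}-\sigma_{t_{j}})$ converge to a limit $\int f\dd\sigma$, whatever the choice of $\tau_{j}\in[t_{j},t_{j+1}]$. The indefinite integral is continuous with finite $p$-variation, and
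\begin{equation}\label{eq:young}
\Big|\int f\dd\sigma\Big|\leq C\left(\sup|f|+\|f\|_{p}\right)\|\sigma\|_{p},
\end{equation}
where $C$ depends only on $p$ and $d$.
\end{thm}

Being a limit of Riemann sums, $\int_{\sigma}P\dd x$ is linear in $P$ and additive under concatenation of curves. It is unchanged by an increasing reparametrisation of $\sigma$, and changes sign when $\sigma$ is run backwards. Moreover, for every polynomial $Q$,
\begin{equation}\label{eq:chain}
\int_{s}^{t}\nabla Q(\sigma_{v})\cdot\mathrm{d}\sigma_{v}=Q(\sigma_{t})-Q(\sigma_{s}).
\end{equation}
Indeed, by Taylor's formula, the left-point Riemann sum differs from the right hand side by at most a constant times
\[
\sum_{j}|\sigma_{t_{j+1}}-\sigma_{t_{j}}|^{2}\leq\|\sigma\|_{p}^{p}\,\max_{j}|\sigma_{t_{j+1}}-\sigma_{t_{j}}|^{2-p},
\]
which tends to zero with the mesh.

\subsection{Signature}

\begin{defn}
For a curve $\sigma:[0,1]\to\R^{d}$, define $S_{t}^{m}(\sigma)\in(\R^{d})^{\otimes m}$ by
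\[
S_{t}^{0}(\sigma):=1,\qquad S_{t}^{m+1}(\sigma):=\int_{0}^{t}S_{s}^{m}(\sigma)\otimes\mathrm{d}\sigma_{s}.
\]
The sequence $S(\sigma)_{0,1}:=(S_{1}^{m}(\sigma))_{m\geq0}$ is the \emph{signature} of $\sigma$.
\end{defn}

\begin{lem}\label{lem:moments}
Two curves with the same starting point and the same signature satisfy (\ref{eq:moments}).
\end{lem}

\begin{proof}
A translation preserves signatures and maps polynomials to polynomials. It therefore suffices to show that, for curves $\sigma$ with $\sigma_{0}=0$, the integral of each monomial is a function of the signature.

Let $\xi\in\R^{d}$. By (\ref{eq:chain}) and induction on $m$, we have $\langle\xi^{\otimes m},S_{t}^{m}(\sigma)\rangle=(\xi\cdot\sigma_{t})^{m}/m!$. One more integration gives, for each standard basis vector $\mathbf{e}_{i}$,
\[
\int_{0}^{1}(\xi\cdot\sigma_{t})^{m}\dd\sigma_{t}^{i}=m!\,\big\langle\xi^{\otimes m}\otimes\mathbf{e}_{i},S_{1}^{m+1}(\sigma)\big\rangle.
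\]
Both sides are polynomials in $\xi$. The coefficients on the left are positive multiples of the integrals of all the monomials of degree $m$, and those on the right depend only on the signature.
\end{proof}

\section{Proof of Theorem \ref{thm:sphere}}

\subsection{A polynomial vector field}

For $n\geq1$, a curve $\sigma$ and $y\in\R^{d}$, put
\[
k_{n}(y):=\left(1-|y|^{2}\right)^{n},\qquad V_{n}^{\sigma}(y):=\int k_{n}(y-\sigma_{t})\dd\sigma_{t}.
\]

\begin{lem}\label{lem:field}
Let $\sigma$ be a curve from $a$ to $z$.

1. $V_{n}^{\sigma}$ is a polynomial vector field, and $\dive V_{n}^{\sigma}(y)=k_{n}(y-a)-k_{n}(y-z)$.

2. If $0<\delta<1$ and $\delta\leq|y-\sigma_{t}|\leq1$ for all $t$, then
\[
|V_{n}^{\sigma}(y)|\leq C_{\sigma}\,n(1-\delta^{2})^{n-1},
\]
where $C_{\sigma}$ does not depend on $y$ or $n$.
\end{lem}

\begin{proof}
1. As $k_{n}(y-x)$ is a polynomial in $(x,y)$, linearity shows that $V_{n}^{\sigma}$ is a polynomial in $y$ and may be differentiated under the integral sign. Thus $\dive V_{n}^{\sigma}(y)=\int(\nabla k_{n})(y-\sigma_{t})\cdot\mathrm{d}\sigma_{t}$. Now apply (\ref{eq:chain}) to $Q(x)=-k_{n}(y-x)$.

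2. The function $h_{t}:=1-|y-\sigma_{t}|^{2}$ takes values in $[0,1-\delta^{2}]$ and satisfies $|h_{t}-h_{s}|\leq2|\sigma_{t}-\sigma_{s}|$. Hence $\sup|h^{n}|\leq(1-\delta^{2})^{n}$ and, by the mean value theorem, $\|h^{n}\|_{p}\leq2n(1-\delta^{2})^{n-1}\|\sigma\|_{p}$. Now apply (\ref{eq:young}) to $f=h^{n}$.
\end{proof}

\subsection{The flux through a sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $B_{s}$ denote the closed ball of radius $s$ about $z$. Dilations preserve (\ref{eq:moments}), so we may assume that $B_{r}$ and the two curves lie in a set of diameter $1$.

Suppose that no point of $\partial B_{r}$ lies on both curves. By compactness there is $\delta>0$ such that
\[
\max\{\dist(y,\alpha),\dist(y,\beta)\}\geq\delta\qquad\text{for all }y\in\partial B_{r},
\]
and we may take $\delta<\min\{r,|a-z|-r\}$.

By (\ref{eq:moments}), $V_{n}^{\alpha}$ and $V_{n}^{\beta}$ are the same field $V_{n}$. At each point of $\partial B_{r}$, part 2 of Lemma \ref{lem:field} applies to at least one of the two curves. Therefore $|V_{n}|=O(n(1-\delta^{2})^{n})$ uniformly on $\partial B_{r}$ as $n\to\infty$. By part 1 and the divergence theorem, with outward unit normal $\nu$,
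\[
\int_{B_{r}}k_{n}(y-z)\dd y=\int_{B_{r}}k_{n}(y-a)\dd y-\int_{\partial B_{r}}V_{n}\cdot\nu.
\]
Since $\delta\leq|y-a|\leq1$ on $B_{r}$, the right hand side is $O(n(1-\delta^{2})^{n})$. The integrand on the left is non-negative, so the left hand side is at least
\[
\vol(B_{\delta/2})\,(1-\delta^{2}/4)^{n}.
\]
As $1-\delta^{2}/4>1-\delta^{2}$, this is impossible for large $n$.
\end{proof}

\section{Uniqueness of signature}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Translations and increasing reparametrisations do not change the Riemann sums which define the signature. This proves the ``if'' part.

Conversely, let $S(\gamma)_{0,1}=S(\tilde{\gamma})_{0,1}$, and translate $\tilde{\gamma}$ so that $\tilde{\gamma}_{0}=\gamma_{0}$. By Lemma \ref{lem:moments}, every polynomial has the same integral along $\gamma$ and $\tilde{\gamma}$. Taking $P=1$ gives $\tilde{\gamma}_{1}=\gamma_{1}$.

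Fix $u\in(0,1)$. Let $\alpha:=\gamma|_{[0,u]}$, and let $\beta$ be the curve which follows $\tilde{\gamma}$ to its end and then runs back along $\gamma$ from time $1$ to time $u$. Both curves go from $\gamma_{0}$ to $\gamma_{u}\neq\gamma_{0}$, and for every polynomial $P$,
\[
\int_{\beta}P\dd x=\int_{\tilde{\gamma}}P\dd x-\int_{\gamma|_{[u,1]}}P\dd x=\int_{\alpha}P\dd x.
\]
By Theorem \ref{thm:sphere}, $\alpha$ and $\beta$ have common points which are different from $\gamma_{u}$ and arbitrarily close to it. Since $\gamma[0,u]\cap\gamma[u,1]=\{\gamma_{u}\}$, these points lie in $\tilde{\gamma}[0,1]$. This set is closed, so it contains $\gamma_{u}$. As $u$ was arbitrary and the end points agree,
\[
\gamma[0,1]\subseteq\tilde{\gamma}[0,1].
\]

A simple curve is a homeomorphism onto its image. Hence $\varphi:=\tilde{\gamma}^{-1}\circ\gamma$ is a continuous injection of $[0,1]$ into itself with $\varphi(0)=0$ and $\varphi(1)=1$. By the intermediate value theorem it is increasing and onto, and $\gamma=\tilde{\gamma}\circ\varphi$.
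\end{proof}

\begin{rem}
The inclusion $\gamma[0,1]\subseteq\tilde{\gamma}[0,1]$ did not use that $\tilde{\gamma}$ is simple. So a simple curve is contained in every curve which has the same starting point and the same signature.
\end{rem}

\end{document}
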